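\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mass}{\mathsf{mass}}
\newcommand{\m}{\mathsf m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Noncommutative directional maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

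\begin{abstract}
Katz proved that the maximal function along $N$ arbitrary directions in the plane is of weak type $(2,2)$ with constant $O(\sqrt{\log N})$. His argument relies on an exponential integrability property which fails for operator-valued functions. We show that the theorem nevertheless holds, with the same constant, for functions with values in any semifinite von Neumann algebra, and more generally for averages of trace preserving actions of $\R^n$ along $N$ arbitrary hyperplanes. We also obtain the sharp maximal bounds $\log N$ on $L_2$ and $(\log N)^{1/p}$ on $L_p$ for $p>2$. The latter improves Lai's bound $(\log N)^{2/p}$ for the noncommutative Kakeya maximal function. All these estimates follow from an embedding theorem for operator-valued directional Carleson families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation and main results}

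A theorem of Katz \cite{Katz} asserts that the maximal average over segments of arbitrary length, pointing in any $N$ prescribed directions of the plane, maps $L^2$ into weak $L^2$ with norm $O(\sqrt{\log N})$. Its norm on $L^2$ is $O(\log N)$, its norm on $L^p$ is $O((\log N)^{1/p})$ for $p>2$, and none of the three bounds can be improved. These estimates complete a line of work begun by C\'ordoba \cite{Cor} and Str\"omberg \cite{Str} for uniformly distributed directions. The strong $L^2$ bound was later reproved through almost orthogonality by Alfonseca, Soria and Vargas \cite{ASV}, and Di Plinio and Parissis \cite{DP} extended the whole theorem to averages along hyperplanes of $\R^n$. The survey \cite{DPs} describes the present state of the scalar theory.

Maximal inequalities also make sense for functions with values in a von Neumann algebra, although a family of positive operators has no pointwise supremum. One asks instead for a common majorant of controlled norm or, in weak type statements, for a large projection on which all the operators are small. The one-parameter theory is due to Cuculescu, Yeadon, Junge, Xu and Mei \cite{Cuc,Yea,Jun,JX,Mei}. Directional averages entered the subject with Lai's proof \cite{Lai} of the Bochner--Riesz theorem on two-dimensional quantum tori. For later work on noncommutative averages over lower dimensional sets, see \cite{HLW,LL}.

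Lai proved by Fourier analysis that the operator-valued Kakeya maximal function, taken over rectangles of eccentricity $N$, has norm $O(\log N)$ on $L_2$. By interpolation he obtained $O((\log N)^{2/p})$ on $L_p$ for $p>2$, which is the square of the scalar bound. He also pointed out that distributional arguments such as Str\"omberg's appear difficult to carry out in this setting; see \cite[\S3]{Lai}. There is reason to suspect that the square is genuine. The constant in the noncommutative Doob inequality grows like $(p-1)^{-2}$ instead of $(p-1)^{-1}$ \cite{JXb}, and the noncommutative strong maximal function requires at least $L\log^2L$ instead of $L\log L$ \cite{GPP}.

This paper settles the question of the correct order of growth for $p\ge2$. No such loss occurs, whatever the set of directions. We first describe the method and then state the results.

\subsection*{An operator-valued Carleson embedding}
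By duality, a weak type $(2,2)$ inequality for averages $A_i$ reduces to an $L_2$ bound for the sums $\sum_iA_ig_i$, where $g_i\geq0$ and $\sum_ig_i\le1$. This is the route of Katz \cite{Katz} and Bateman \cite{Bat}, which was formulated as an embedding theorem for directional Carleson sequences by Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal \cite{ADHPR}. From these works we take the form of the inequality and the first step of its proof, which is to expand the square and order the terms by length. As in \cite{ADHPR}, we conclude with a self-improving estimate for the best constant.

The scalar proofs continue with an estimate of John--Nirenberg type. The overlap seen from a fixed direction has exponential tails, so it exceeds a large multiple of $\log N$ too rarely to matter, even after a union bound over the directions. For operator-valued functions the corresponding $q$-th moments grow like $q^2$ instead of $q$. The threshold becomes $(\log N)^2$, and the gain over the strong $L_2$ bound disappears.

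Our proof of the embedding, Theorem~\ref{thm:emb} below, uses no union bound. For each slope $w$, a single exceptional projection disposes of the interactions with the slopes $v$ at $O(\log N)$ dyadic distances from $w$. In every remaining pair, $w$ belongs to a tight cluster and $v$ lies far outside it. Slopes at different dyadic distances from the center of a cluster contribute essentially disjoint frequencies, as in Nagel, Stein and Wainger \cite{NSW}. We exploit this after performing a separate noncommutative Calder\'on--Zygmund decomposition for each distance. The resulting projections do not commute with the functions involved, and the off-diagonal terms cost a logarithm. A counting argument shows that these logarithms add up to $O(\log N)$ for each slope.

\subsection*{Sharp maximal inequalities along arbitrary hyperplanes}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $n\geq2$, and let $\alpha$ be a weak$^*$ continuous action of $\R^n$ on $\M$ by trace preserving $*$-automorphisms. The main example is the action by translations on operator-valued functions, that is, on $L_\infty(\R^n)\bar\otimes\M$. Others are the canonical actions on quantum tori and on Moyal planes.

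Let $\sigma$ be a hyperplane through the origin, with unit normal $\mathbf n$. For $r>0$ and $0\le h\le r$, the \emph{plate along $\sigma$} of these dimensions, and the corresponding average, are
\[
R=\{z+u\mathbf n:\ z\in\sigma,\ |z|\le r,\ |u|\le h\},\qquad
\mathsf A_Ra=\fint_R\alpha_z(a)\dd z .
\]
When $h=0$ we average with respect to Lebesgue measure on $\sigma$. In the plane, plates are segments and rectangles.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any set of $N\geq2$ hyperplanes through the origin of $\R^n$, and let $\mathcal R$ be the collection of all plates along elements of $\Sigma$.
\begin{itemize}
\item[(i)] For every positive $a\in L_2(\M)$ and $\lambda>0$ there is a projection $e\in\M$ such that
\[
e(\mathsf A_Ra)e\le\lambda\quad\text{for all }R\in\mathcal R,\qquad
\tau(1-e)\lesssim(\log N)\frac{\|a\|_2^2}{\lambda^2}.
\]
\item[(ii)] For $2\le p<\infty$ and every positive $a\in L_p(\M)$ there is $b\in L_p(\M)$ such that $\mathsf A_Ra\le b$ for all $R\in\mathcal R$, and
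\[
\|b\|_2\lesssim(\log N)\|a\|_2\quad\text{if }p=2,\qquad
\|b\|_p\lesssim_p(\log N)^{\frac1p}\|a\|_p\quad\text{if }p>2.
\]
\end{itemize}
The implicit constants depend only on $n$ and $p$. In each of the three estimates the order of growth in $N$ is best possible.
\end{theorem}

For scalar functions this is the theorem of \cite{Katz} when $n=2$, and of \cite{DP} in general. The main new assertions are (i) and the case $p>2$ of (ii), neither of which seems to have been known even for uniformly distributed directions. For such directions in the plane, the case $p=2$ of (ii) is Lai's estimate.

\subsection*{The Kakeya maximal function}
When the eccentricity is fixed, all orientations can be allowed.

\begin{corollary}\label{cor:kakeya}
Let $0<\delta\le\frac12$. The conclusions of Theorem~\ref{thm:main} hold for the collection of all plates with $h=\delta r$, along all hyperplanes, with $\log(1/\delta)$ in place of $\log N$.
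\end{corollary}

For $n=2$ this is the noncommutative form of Str\"omberg's weak type theorem. It lowers the exponent $2/p$ of \cite{Lai} to the sharp value $1/p$.

\subsection*{Directional square functions}
A second consequence is a column square function estimate for averages with unrelated dimensions and orientations. As usual $|a|^2=a^*a$.

\begin{corollary}\label{cor:square}
With $\mathcal R$ as in Theorem~\ref{thm:main}, let $R_i\in\mathcal R$ and $a_i\in L_p(\M)$ be finite sequences. Then
\[
\Big\|\Big(\sum_i|\mathsf A_{R_i}a_i|^2\Big)^{\frac12}\Big\|_p
\lesssim_p(\log N)^{|\frac12-\frac1p|}\Big\|\Big(\sum_i|a_i|^2\Big)^{\frac12}\Big\|_p,\qquad\tfrac43<p<4.
\]
\end{corollary}

The embedding theorem is proved in Section~\ref{sec:emb} and applied in Section~\ref{sec:max}. The examples showing sharpness are recalled in Section~\ref{sec:low}.

\section{An $L_2$-inequality for operator-valued Carleson families}\label{sec:emb}

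In this section we work with operator-valued functions, and with hyperplanes described by their slopes.

\subsection{Sheared averages and one-parameter estimates}
Write $n=d+1$. Points are denoted by $z=(x,u)\in\R^d\times\R$ and frequencies by $(\xi,\eta)$, and $\D=\{2^k:k\in\Z\}$. The algebra $\N=L_\infty(\R^n)\bar\otimes\M$ carries the trace $\Tr=\int\otimes\,\tau$. We write $\la f,g\ra=\Tr(fg)$, and $e^\perp=1-e$ for a projection $e$. Implicit constants depend only on $n$.

We use freely that $\la f,g\ra\geq0$ when $f,g\geq0$, and that $-f\le g\le f$ implies $\|g\|_q\le\|f\|_q$. For positive $f,f_i$, a projection $e$, and an average $A$ with respect to a probability measure, we have
\begin{equation}\label{eq:elem}
f\le2efe+2e^\perp fe^\perp,\qquad
\sum_i\|f_i\|_2^2\le\Big\|\sum_if_i\Big\|_2^2,\qquad
|Ag|^2\le A(|g|^2).
\end{equation}

For a slope $v\in\R^d$ and $r,h>0$, define
\[
A_{v,r}f(x,u)=\fint_{|t|\le r}f(x+t,u+v\cdot t)\dd t,\qquad
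M_hf(x,u)=\fint_{-h}^hf(x,u+t)\dd t,
\]
and let $M_0$ be the identity. These operators commute, preserve the trace and are symmetric for $\la\cdot,\cdot\ra$. An inequality between convolution operators will mean the inequality between their kernels. For instance $M_h\le(h'/h)M_{h'}$ and $A_{v,r}\le(r'/r)^dA_{v,r'}$ if $0<h\le h'$ and $r\le r'$.

We need the following results of Junge and Xu \cite[Proposition 2.1 and Theorem 3.1]{JX}, which hold in every semifinite von Neumann algebra.

\begin{proposition}\label{prop:JX}
\emph{(i)} A sequence of positive elements $a_i\in L_2$ has a common majorant of $L_2$-norm at most $\kappa$ if and only if $\sum_i\tau(a_ig_i)\le\kappa\|\sum_ig_i\|_2$ for all finite positive sequences $g_i\in L_2$.

\emph{(ii)} Let $1\le p_0<p<\infty$, and let $S_i$ be a sequence of positive linear maps on $L_{p_0}+L_\infty$ which are contractive on $L_\infty$. Suppose that for all positive $a\in L_{p_0}$ and $\lambda>0$ there is a projection $e$ with $e(S_ia)e\le\lambda$ for all $i$ and $\tau(e^\perp)\le(\kappa\|a\|_{p_0}/\lambda)^{p_0}$. Then for every positive $a\in L_p$ the elements $S_ia$ have a common majorant of $L_p$-norm $\lesssim\kappa^{p_0/p}(\frac1{p_0}-\frac1p)^{-2}\|a\|_p$.
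\end{proposition}

\begin{proposition}\label{prop:HL}
Let $(A_r)_{r>0}$ be either $(M_r)_{r>0}$, or $(A_{v,r})_{r>0}$ for a fixed $v$.
\begin{itemize}
\item[(i)] There is $\kappa_0=\kappa_0(n)\geq1$ such that for all positive $f\in L_1(\N)$ and $\lambda>0$ some projection $e$ satisfies $e(A_rf)e\le\lambda$ for all $r$, and $\Tr e^\perp\le\kappa_0\lambda^{-1}\Tr f$.
\item[(ii)] For $2\le q<\infty$, finitely many positive $g_i\in L_q(\N)$ and arbitrary radii $r_i$,
\[
\Big\|\sum_iA_{r_i}g_i\Big\|_q\lesssim q^2\Big\|\sum_ig_i\Big\|_q .
\]
\end{itemize}
\end{proposition}

Part (i) is Mei's Hardy--Littlewood inequality \cite{Mei}, see also \cite[Theorem 4.1]{HLiW}. One applies it after a shear, with the remaining variables absorbed into $\M$. Part (ii) follows from (i), Proposition~\ref{prop:JX}(ii) and duality.

We also use the Mikhlin theorem for the UMD space $L_q(\M)$, see \cite[\S5.5]{HNVW} and \cite[\S7]{PX}. It implies that a scalar multiplier which is homogeneous of degree zero and smooth away from the origin is bounded on $L_q(\N)$, uniformly in $\M$ and in $2\le q\le4$.

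\subsection{The embedding theorem}
Fix a set $V\subset\R^d$ of $N\geq2$ slopes.

\begin{definition}
A \emph{family} is a collection $g=(g_{v,r})_{v\in V,\,r\in\D}$ of positive elements of $L_1(\N)\cap\N$, of which only finitely many are nonzero. Its \emph{mass} and its \emph{balayage} are
\[
\mass(g)=\sum_{v,r}\Tr g_{v,r},\qquad T(g)=\sum_{v,r}A_{v,r}g_{v,r}.
\]
It is a \emph{Carleson family} if $\sum_{v,r}g_{v,r}\le1$.
\end{definition}

In the scalar case, the model Carleson family consists of the indicators of the disjoint sets which linearize a maximal function.

\begin{theorem}\label{thm:emb}
\emph{(i)} Every Carleson family $g$ satisfies $\|T(g)\|_2^2\lesssim(\log N)\,\mass(g)$.

\emph{(ii)} Every family $g$ satisfies $\|T(g)\|_2\lesssim(\log N)\|\sum_{v,r}g_{v,r}\|_2$.
\end{theorem}

We derive the theorem from three lemmata in \S\ref{ss:main}, and prove them in \S\ref{ss:lem}.

\subsection{Main line of proof of Theorem \ref{thm:emb}}\label{ss:main}
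The first lemma is a version of the familiar comparison between crossing averages and vertical ones; compare \cite{Katz,ASV}.

\begin{lemma}\label{lem:geo}
If $s\le r$ and $v,w\in\R^d$, then
\[
A_{w,s}A_{v,r}\lesssim M_{s|v-w|}A_{v,2r},\qquad
M_{s|v-w|}A_{v,r}\lesssim A_{w,2s}A_{v,3r}.
\]
\end{lemma}

Given a family $g$, put
\[
\m_v=\sum_r\Tr g_{v,r},\qquad
\Gamma_{v,s}=\sum_{r\geq s}A_{v,2r}g_{v,r},\qquad
\Gamma_v=\sum_rA_{v,2r}g_{v,r},\qquad\Gamma=\sum_v\Gamma_v .
\]
For a \emph{center} $c\in\R^d$, a set $S\subset V\setminus\{c\}$, and $j\in\Z$, $s\in\D$, we further put
\begin{equation}\label{eq:X}
\begin{gathered}
S_j=\{v\in S:2^j\le|v-c|<2^{j+1}\},\\
\mu_j=\sum_{v\in S_j}\m_v,\qquad
X_{j,s}=M_{2^{j+2}s}\sum_{v\in S_j}\Gamma_{v,s}.
\end{gathered}
\end{equation}
These functions obey two different bounds:
\begin{equation}\label{eq:two}
X_{j,s}\le M_{2^{j+2}s}\sum_{v\in S_j}\Gamma_v,\qquad
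X_{j,s}\lesssim A_{c,8s}\sum_{v\in S_j}\sum_rA_{v,16r}g_{v,r}.
\end{equation}
The first is trivial. For the second, note that $M_{2^{j+2}s}A_{v,2r}\lesssim M_{4s|v-c|}A_{v,4r}$ when $v\in S_j$, and apply Lemma~\ref{lem:geo} with the radii $4s\le4r$.

The second lemma sorts the pairs of slopes. Let $L=\lfloor\log_2N\rfloor$.

\begin{lemma}\label{lem:comb}
For $1\le k\le L$ there are functions $\theta_k:V\to(0,\infty)$ and $c_k:V\to V$, sets $S^{k,c}\subset V\setminus\{c\}$ for $c\in c_k(V)$, and weights $\rho_j^{k,c}>0$ attached to the nonempty sets $S_j^{k,c}$, with the following properties.
\begin{itemize}
\item[(i)] For all distinct $v,w\in V$ there is $k$ such that either
\[
\tfrac1{16}\theta_k(w)\le|v-w|\le16\,\theta_k(w),
\]
or else $v\in S^{k,c}$ and $|w-c|\le\frac18|v-w|$, where $c=c_k(w)$.
\item[(ii)] For each $k$ the sets $S^{k,c}$ are pairwise disjoint.
\item[(iii)] For all $k,c$ and all $v\in V$,
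\[
\sum_j\rho_j^{k,c}\le6,\qquad
\sum_{(k,c,j):\ v\in S_j^{k,c}}\log^+\frac1{\rho_j^{k,c}}\le3\log N .
\]
\end{itemize}
\end{lemma}

The third lemma estimates the interactions around one center. It contains the analytic core of the proof.

\begin{lemma}\label{lem:key}
Let $g$ be a Carleson family and let $c,S,\mu_j,X_{j,s}$ be as in \eqref{eq:X}. Suppose that $\Lambda\geq1$ and that $e$ is a projection with $eX_{j,s}e\le\Lambda$ for all $j,s$. Let $(y_s)_{s\in\D}$ be finitely many positive elements with $\sum_sy_s\le e$ and $\nu=\sum_s\Tr y_s<\infty$. Then
\[
\sum_{j,s}\la y_s,X_{j,s}\ra\lesssim\nu+\sum_{j:\,\mu_j>0}\mu_j\Big(\Lambda+\log^+\frac\nu{\mu_j}\Big).
\]
\end{lemma}

We turn to the theorem. For two families $g,y$ let
\[
\mathsf B(g,y)=\sum_{v,w\in V}\ \sum_{s\le r}\la A_{w,s}y_{w,s},A_{v,r}g_{v,r}\ra .
\]
All the terms are nonnegative, so that
\begin{equation}\label{eq:B}
\|T(g)\|_2^2\le2\mathsf B(g,g),\qquad\mathsf B(g,y)\le\|T(g)\|_2\|T(y)\|_2 .
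\end{equation}
By Lemma~\ref{lem:geo},
\[
\mathsf B(g,y)\lesssim\sum_{v,w}\sum_s\la y_{w,s},M_{s|v-w|}\Gamma_{v,s}\ra .
\]
We separate the terms with $v=w$ and sort the others by Lemma~\ref{lem:comb}(i). In the first alternative, $M_{s|v-w|}\lesssim M_{16s\theta_k(w)}$. In the second, if $v\in S_j^{k,c}$ then $2^{j-1}\le|v-w|\le2^{j+2}$, and so $M_{s|v-w|}\lesssim M_{2^{j+2}s}$. Adding nonnegative terms, we arrive at
\begin{equation}\label{eq:split}
\mathsf B(g,y)\lesssim\mathrm I+\mathrm{II}+\mathrm{III},
\end{equation}
where
\begin{gather*}
\mathrm I=\sum_w\Big\la\sum_sy_{w,s},\Gamma_w\Big\ra,\qquad
\mathrm{II}=\sum_{k=1}^L\sum_{w,s}\la y_{w,s},M_{16s\theta_k(w)}\Gamma\ra,\\
\mathrm{III}=\sum_{k=1}^L\sum_{c\in c_k(V)}\sum_{j,s}\la y_s^{k,c},X_{j,s}^{k,c}\ra,\qquad
y_s^{k,c}=\sum_{w:\,c_k(w)=c}y_{w,s}.
\end{gather*}
Here $X_{j,s}^{k,c}$, and $\mu_j^{k,c}$ below, are given by \eqref{eq:X} with $S=S^{k,c}$.

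\subsubsection*{The Carleson estimate}
Let $K$ be the least constant such that $\|T(g)\|_2^2\le K\,\mass(g)$ for all Carleson families. Applying Proposition~\ref{prop:HL}(ii) to each slope separately shows that $K\lesssim N$, so $K$ is finite.

Fix a Carleson family $g$ of mass $\m$, and note that $\Tr\Gamma=\m$. Let $\Lambda=64\kappa_0$. By Proposition~\ref{prop:HL}(i) there is a projection $e$ such that
\begin{equation}\label{eq:e}
e(M_h\Gamma)e\le\Lambda\quad\text{for all }h>0,\qquad\Tr e^\perp\le\m/64 .
\end{equation}
Both $y=(eg_{w,s}e)$ and $y'=(e^\perp g_{w,s}e^\perp)$ are Carleson families. Their masses are at most $\m$ and $\m/64$ respectively. By \eqref{eq:elem} and \eqref{eq:B},
\begin{equation}\label{eq:absorb}
\|T(g)\|_2^2\le4\mathsf B(g,y)+4\mathsf B(g,y')\le4\mathsf B(g,y)+\tfrac12K\m .
\end{equation}

We estimate $\mathsf B(g,y)$ by \eqref{eq:split}. Since $\sum_sy_{w,s}\le1$, we have $\mathrm I\le\sum_w\Tr\Gamma_w=\m$. By \eqref{eq:e}, $\mathrm{II}\le\Lambda L\m$.

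By \eqref{eq:e} and the first bound in \eqref{eq:two}, Lemma~\ref{lem:key} applies to each pair $(k,c)$ in $\mathrm{III}$. Put $\nu^{k,c}=\sum_s\Tr y_s^{k,c}$, so that $\sum_c\nu^{k,c}\le\m$ for each $k$. For positive $\mu,\rho$ and $\nu\ge0$ we have
\[
\mu\log^+\frac\nu\mu\le\mu\log^+\frac1\rho+\mu\log^+\frac{\rho\nu}\mu\le\mu\log^+\frac1\rho+\rho\nu .
\]
Using this with the weights of Lemma~\ref{lem:comb}, and then parts (ii) and (iii) of that lemma, we get
\begin{align*}
\mathrm{III}&\lesssim\sum_{k,c}\nu^{k,c}\Big(1+\sum_j\rho_j^{k,c}\Big)
+\sum_{v\in V}\m_v\sum_{(k,c,j):\ v\in S_j^{k,c}}\Big(\Lambda+\log^+\frac1{\rho_j^{k,c}}\Big)\\
&\le7L\m+(\Lambda L+3\log N)\m .
\end{align*}
Thus $\mathsf B(g,y)\lesssim\m\log N$. Taking the supremum over $g$ in \eqref{eq:absorb} gives $K\le\frac12K+O(\log N)$, which proves (i).

\subsubsection*{The strong type estimate}
Let $K'$ be the least constant such that $\|T(g)\|_2\le K'\|\bar g\|_2$ for all families, where $\bar g=\sum_{v,r}g_{v,r}$. It is again finite. We use \eqref{eq:split} with $y=g$. The functions $\Gamma$ and $\Gamma'=\sum_{v,r}A_{v,16r}g_{v,r}$ are balayages of reindexed copies of $g$, so their $L_2$-norms are at most $K'\|\bar g\|_2$. Hence $\mathrm I\le\la\bar g,\Gamma\ra\le K'\|\bar g\|_2^2$. Moving the vertical averages onto $g_{w,s}$ and using Proposition~\ref{prop:HL}(ii) gives $\mathrm{II}\lesssim LK'\|\bar g\|_2^2$.

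Let $\Gamma'_{k,c}$ be the part of $\Gamma'$ with $v\in S^{k,c}$. By the second bound in \eqref{eq:two} and Proposition~\ref{prop:HL}(ii),
\[
\mathrm{III}\lesssim\sum_{k,c}\Big\la\sum_sA_{c,8s}y_s^{k,c},\Gamma'_{k,c}\Big\ra
\lesssim\sum_k\sum_c\Big\|\sum_sy_s^{k,c}\Big\|_2\|\Gamma'_{k,c}\|_2
\le L\|\bar g\|_2\|\Gamma'\|_2 .
\]
The last step uses Cauchy--Schwarz in $c$, \eqref{eq:elem} and Lemma~\ref{lem:comb}(ii). We conclude that $(K')^2\lesssim LK'$, which proves (ii).\qed

\subsection{Proof of the lemmata}\label{ss:lem}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
For any $r,s>0$,
\[
A_{w,s}A_{v,r}f(x,u)=\fint_{|t'|\le s}\fint_{|t-t'|\le r}f\big(x+t,\,u+v\cdot t+(w-v)\cdot t'\big)\dd t\dd t' .
\]
Let $h=s|v-w|$. If $h>0$ and $t'$ is uniformly distributed in the ball of radius $s$, the density of $(w-v)\cdot t'$ is supported in $[-h,h]$, is $\lesssim1/h$ everywhere, and is $\gtrsim1/h$ on $[-h/2,h/2]$. If $h=0$ this variable vanishes. For $s\le r$ the inner ball is contained in $\{|t|\le2r\}$, which gives the first inequality. For the second, use the same formula with radii $2s$ and $3r$. The inner ball then contains $\{|t|\le r\}$.
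\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comb}]
Write $D(w,\theta)=\{v\in V:|v-w|\le\theta\}$. For $1\le k\le L$ let $\theta_k(w)$ be the least $\theta$ with $\#D(w,\theta)\geq2^k$, and put $\theta_{L+1}=\infty$. In all cases, $\theta<\theta_{k+1}(w)$ if and only if $\#D(w,\theta)<2^{k+1}$.

Fix $k$ and run through $V$ in nondecreasing order of $\theta_k$. Select $w$ if $D(w,\theta_k(w))$ is disjoint from the corresponding balls of all previously selected points. Put $c_k(w)=w$ if $w$ is selected. Otherwise let $c_k(w)$ be a previously selected point whose ball meets that of $w$. With $c=c_k(w)$ we have
\begin{equation}\label{eq:center}
\theta_k(c)\le\theta_k(w),\qquad|w-c|\le2\theta_k(w).
\end{equation}
For each selected $c$ define
\begin{gather*}
S^{k,c}=\{v\in V:\ 2\theta_k(c)\le|v-c|,\ \ 4|v-c|<\theta_{k+1}(c)\},\\
\rho_j^{k,c}=2^{-k}\,\#\{v'\in V:\ 2^{j-1}\le|v'-c|<2^{j+2}\}.
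\end{gather*}

(i) Let $\Delta=|v-w|>0$. Since $\Delta\geq\theta_1(w)$, there is $1\le k\le L$ with $\theta_k(w)\le\Delta<\theta_{k+1}(w)$. If the first alternative holds neither for $k$ nor for $k+1$, then $16\theta_k(w)\le\Delta$ and $16\Delta<\theta_{k+1}(w)$. Let $c=c_k(w)$. By \eqref{eq:center}, $|w-c|\le\Delta/8$ and $2\theta_k(c)\le\Delta/8\le|v-c|$. Moreover $D(c,4|v-c|)\subset D(w,5\Delta)$, which has fewer than $2^{k+1}$ points. Hence $v\in S^{k,c}$.

(ii) Suppose that $v\in S^{k,c}\cap S^{k,c'}$ with $c\ne c'$ and $|v-c'|\le|v-c|$. Then $D(c,4|v-c|)$ contains the two disjoint balls $D(c,\theta_k(c))$ and $D(c',\theta_k(c'))$. It therefore has at least $2^{k+1}$ points, a contradiction.

(iii) If $S_j^{k,c}$ is nonempty, then $2^{j+2}<\theta_{k+1}(c)$. So the points counted by the weights all lie at distance less than $\theta_{k+1}(c)$ from $c$. There are fewer than $2^{k+1}$ such points and each is counted at most three times. This gives the first bound.

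Now let $v\in S_j^{k,c}$ and $\delta=|v-c|$. Since $\frac32\delta\le3\cdot2^j\le3\delta$,
\[
D(c,\delta/2)\subset D(v,3\cdot2^j)\subset D(c,4\delta),
\]
and therefore $2^k\le\#D(v,3\cdot2^j)<2^{k+1}$. Thus $v$ and $j$ determine $k$, and by (ii) they determine $c$. Every point of $D(v,2^{j-1})$ is counted in $\rho_j^{k,c}$, so
\[
\log^+\frac1{\rho_j^{k,c}}\le\log\frac{\#D(v,2^{j+2})}{\#D(v,2^{j-1})}.
\]
The sum of the right hand side over $j\in\Z$ telescopes to $3\log N$.
\end{proof}

The proof of Lemma~\ref{lem:key} needs smooth averages and cone multipliers. Fix a radial Schwartz function $\phi\geq0$ on $\R^d$ with integral one, which is strictly positive on $\{|t|\le16\}$ and whose Fourier transform is supported in the unit ball. Let
\[
P_{v,r}f(x,u)=\int f(x+t,u+v\cdot t)\,r^{-d}\phi(t/r)\dd t .
\]
This operator has multiplier $\widehat\phi(r(\xi+\eta v))$. We have $A_{v,16r}\lesssim P_{v,r}\lesssim\sum_{l\geq0}2^{-l}A_{v,2^lr}$, so Proposition~\ref{prop:HL}(ii) holds for $(P_{v,r})_{r>0}$.

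Fix also $\chi\in C_c^\infty((\frac14,8))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,4]$. Let $\Pi_j$ be the operator with multiplier $\chi(2^{-j}|\xi|/|\eta|)$. The supports of these multipliers have bounded overlap. They are real and even, so $\Pi_j$ preserves self-adjointness. By the Mikhlin theorem and the dilation $(x,u)\mapsto(x,2^ju)$, the $\Pi_j$ are uniformly bounded on $L_q(\N)$ for $2\le q\le4$.

The next statement is an instance of noncommutative Calder\'on--Zygmund theory, which originates with Parcet \cite{Par}. The decomposition is that of Cadilhac, Conde-Alonso and Parcet \cite{CCP}, and bounds of this kind for truncations appear in Hong, Lai and Xu \cite{HLX}. We include the short proof.

\begin{lemma}\label{lem:CZ}
Let $j\in\Z$, and let $f\in L_1(\N)$ satisfy $0\le f\le\omega\otimes1$ for some $\omega\in L^1\cap L^\infty(\R^n)$. Then $f=a+b$, where $0\le a\le2^n$ and $\Tr a=\Tr f$, and there are a projection $\zeta$ and a positive $Z\in L_1(\N)$ such that
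\[
\Tr\zeta^\perp+\Tr Z\lesssim\Tr f,\qquad\zeta(P_{0,s}\Pi_jb)\zeta\le Z\quad\text{for all }s\in\D .
\]
\end{lemma}

\begin{proof}
By a vertical dilation we may take $j=0$. For a dyadic cube $Q$, denote by $\widehat Q$ its parent, by $z_Q$ its center and by $f_Q$ the average of $f$ over $Q$. We have $f_Q\le1$ for all cubes of sufficiently large side, and for these we put $q_Q=1$. For the others, following Cuculescu \cite{Cuc}, define recursively
\[
q_Q=q_{\widehat Q}\,\ind_{[0,1]}\big(q_{\widehat Q}f_Qq_{\widehat Q}\big).
\]
Let $p_Q=q_{\widehat Q}-q_Q$. By construction, and because $f_Q\le2^nf_{\widehat Q}$,
\begin{equation}\label{eq:cuc}
q_Qf_Qq_Q\le1,\qquad p_Qf_Qq_Q=0,\qquad p_Q\le p_Qf_Qp_Q,\qquad q_{\widehat Q}f_Qq_{\widehat Q}\le2^n .
\end{equation}
The projections $\ind_Q\otimes p_Q$ are pairwise orthogonal, so
\[
\sum_Q|Q|\tau(p_Q)\le\sum_Q|Q|\tau(p_Qf_Q)\le\Tr f .
\]
Put $q_\infty=1-\sum_Q\ind_Q\otimes p_Q$. By \eqref{eq:cuc} and martingale convergence, $q_\infty fq_\infty\le1$. Define
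\[
a=q_\infty fq_\infty+\sum_Q\ind_Q\otimes p_Qf_Qp_Q,\qquad
b_Q=\big(p_Qfq_{\widehat Q}+q_Qfp_Q-p_Qf_Qp_Q\big)\ind_Q .
\]
Then $0\le a\le2^n$ and $\Tr a=\Tr f$. The first two terms of $b_Q$ add up to $q_{\widehat Q}fq_{\widehat Q}-q_Qfq_Q$. Summing generation by generation and telescoping, we obtain $b=f-a=\sum_Qb_Q$ in $L_2(\N)$. By \eqref{eq:cuc} each $b_Q$ has integral zero.

If $\gamma$ is a real function with $|\gamma|\le1$ on $Q$, then $q_{\widehat Q}(\int_Q\gamma f)q_{\widehat Q}$ lies between $-2^n|Q|$ and $2^n|Q|$. Since each term of $b_Q$ carries a factor $p_Q$, it follows that
\begin{equation}\label{eq:bQ}
\Big\|\int\gamma(z')b_Q(z')\dd z'\Big\|_{L_1(\M)}\le3\cdot2^n|Q|\tau(p_Q).
\end{equation}
Let $\zeta=1-\bigvee_Q\ind_{3Q}\otimes p_Q$. Then $\Tr\zeta^\perp\le3^n\Tr f$, and $\zeta(z)b_Q(z')\zeta(z)=0$ whenever $z\in3Q$.

Next let $\psi(\xi,\eta)=(\widehat\phi(\xi)-\widehat\phi(2\xi))\chi(|\xi|/|\eta|)$. This function is real, even and compactly supported. It is smooth away from the origin, and its derivatives of order $l$ are $O(|(\xi,\eta)|^{1-l})$ for every $l\ge0$. Decomposing it into dyadic annuli shows that its inverse Fourier transform $\Psi$ satisfies
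\[
|\Psi(z)|\lesssim(1+|z|)^{-n-1},\qquad|\nabla\Psi(z)|\lesssim(1+|z|)^{-n-2}.
\]
With $\Psi_t=t^{-n}\Psi(\cdot/t)$, we deduce that for $z\notin3Q$
\[
\sum_{t\in\D}\ \sup_{z'\in Q}|\Psi_t(z-z')-\Psi_t(z-z_Q)|\lesssim\frac{|Q|^{1/n}}{|z-z_Q|^{n+1}}.
\]
The right hand side has integral $O(1)$ outside $3Q$. Combining this with $\int b_Q=0$ and \eqref{eq:bQ},
\[
\sum_{t\in\D}\|\zeta(\Psi_t*b)\zeta\|_1\le\sum_Q\sum_{t\in\D}\|\zeta(\Psi_t*b_Q)\zeta\|_1
\lesssim\sum_Q|Q|\tau(p_Q)\le\Tr f .
\]
Finally, the multipliers telescope to give $P_{0,s}\Pi_0b=\sum_{t\geq s}\Psi_t*b$ in $L_2(\N)$. The terms are self-adjoint, so we may take $Z=\sum_{t\in\D}|\zeta(\Psi_t*b)\zeta|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The shear $(x,u)\mapsto(x,u+c\cdot x)$ reduces matters to $c=0$. We may assume that the $g_{v,r}$ are compactly supported in $\R^n$. Indeed, multiplying them by the indicator of a ball preserves the hypotheses, and both sides of the inequality converge as the ball grows. We only consider the finitely many $j$ with $\mu_j>0$, and write $\mu=\sum_j\mu_j$. Let
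\[
G_j=\sum_{v\in S_j}\sum_rP_{v,r}g_{v,r}.
\]
Then $G_j$ satisfies the hypothesis of Lemma~\ref{lem:CZ}, and $\Tr G_j=\mu_j$. By \eqref{eq:two} there is $\kappa_1=\kappa_1(n)$ such that
\begin{equation}\label{eq:XG}
X_{j,s}\le\kappa_1P_{0,s}G_j .
\end{equation}

\subsubsection*{Removing the low frequencies}
Let $\beta\in C_c^\infty(\R)$ be real, even and equal to one on $[-2,2]$. Let $U_h$ have multiplier $\beta(h\eta)$, and put
\[
G_j^\flat=\sum_{v\in S_j}\sum_rP_{v,r}U_{2^jr}\,g_{v,r}.
\]
For $v\in S_j$, on the support of the multiplier of $P_{v,r}(1-U_{2^jr})$ we have $|\xi+\eta v|\le1/r\le2^{j-1}|\eta|$. Hence $2^{j-1}|\eta|\le|\xi|\le2^{j+2}|\eta|$ there, and so
\begin{equation}\label{eq:cone}
G_j=\Pi_jG_j+(1-\Pi_j)G_j^\flat .
\end{equation}
Since $|v|\le2^{j+1}$, the kernel of $P_{v,r}U_{2^jr}$ is bounded in absolute value by a constant times
\[
r^{-d}\Big(1+\frac{|x|}r\Big)^{-d-1}(2^jr)^{-1}\Big(1+\frac{|u|}{2^jr}\Big)^{-2},
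\]
and hence by a constant times the kernel of $\sum_{l,l'\geq0}2^{-l-l'}A_{0,2^lr}M_{2^{l'+j}r}$. We apply Proposition~\ref{prop:HL}(ii) twice, horizontally and vertically, and use $\sum g_{v,r}\le1$. This gives
\begin{equation}\label{eq:flat}
\|G_j^\flat\|_q\lesssim\mu_j^{1/q}\quad(2\le q\le4),\qquad\Big\|\sum_jG_j^\flat\Big\|_2\lesssim\mu^{1/2}.
\end{equation}

\subsubsection*{A good part with the right spectrum}
Write $G_j=a_j+b_j$ as in Lemma~\ref{lem:CZ}, with the same index $j$. The good part $a_j$ need not inherit the frequency localization of $G_j$. We restore it by projecting, a device which goes back to Bourgain \cite{Bou}. By \eqref{eq:cone},
\begin{equation}\label{eq:H}
G_j=H_j+\Pi_jb_j,\qquad H_j=G_j^\flat+\Pi_j(a_j-G_j^\flat).
\end{equation}
The element $H_j$ is self-adjoint, and $\|a_j\|_q\lesssim\mu_j^{1/q}$. From \eqref{eq:flat}, the boundedness of $\Pi_j$, and Plancherel's theorem with the bounded overlap of the cones, we obtain
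\begin{equation}\label{eq:Hbounds}
\|H_j\|_q\lesssim\mu_j^{1/q}\quad(2\le q\le4),\qquad\Big\|\sum_jH_j\Big\|_2\lesssim\mu^{1/2}.
\end{equation}

\subsubsection*{Changing the projection}
Fix $j$. Let $\zeta$ be the meet of two projections: the one given by Lemma~\ref{lem:CZ} for $G_j$, and the one given by Proposition~\ref{prop:HL}(i) for the vertical averages of $\sum_{v\in S_j}\Gamma_v$ at level one. Then $\Tr\zeta^\perp\lesssim\mu_j$, and $\zeta X_{j,s}\zeta\le1$ for all $s$ by \eqref{eq:two}. Consequently
\[
\|X_{j,s}^{1/2}\zeta^\perp e\|_\infty\le\|X_{j,s}^{1/2}e\|_\infty+\|X_{j,s}^{1/2}\zeta\|_\infty\le2\Lambda^{1/2}.
\]
Let $\pi$ be the right support of $\zeta^\perp e$. It is equivalent to a subprojection of $\zeta^\perp$, so $\Tr\pi\lesssim\mu_j$. The last display gives
\[
e\zeta^\perp X_{j,s}\zeta^\perp e\le4\Lambda\pi ,
\]
and the right hand side does not depend on $s$. Since $y_s=ey_se$ and $\sum_sy_s\le1$, it follows from \eqref{eq:elem} that
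\[
\sum_s\la y_s,X_{j,s}\ra\le2\sum_s\la y_s,\zeta X_{j,s}\zeta\ra+O(\Lambda\mu_j).
\]
We now insert \eqref{eq:XG} and \eqref{eq:H}. By Lemma~\ref{lem:CZ}, the contribution of $\Pi_jb_j$ is at most $2\kappa_1\Tr Z\lesssim\mu_j$. With $Y_s=P_{0,s}H_j$, we obtain
\begin{equation}\label{eq:switch}
\sum_s\la y_s,X_{j,s}\ra\le2\kappa_1\sum_s\la y_s,\zeta Y_s\zeta\ra+O(\Lambda\mu_j).
\end{equation}

\subsubsection*{The off-diagonal terms}
To exploit the orthogonality in $j$ we must remove $\zeta$ from \eqref{eq:switch}. Write $Y_s-\zeta Y_s\zeta=\zeta^\perp Y_s+\zeta Y_s\zeta^\perp$. By Cauchy--Schwarz,
\[
|\la y_s,Y_s-\zeta Y_s\zeta\ra|\le\|\zeta^\perp y_s^{1/2}\|_2\big(\|Y_sy_s^{1/2}\|_2+\|Y_s\zeta y_s^{1/2}\|_2\big).
\]
For the first factor, $\sum_s\|\zeta^\perp y_s^{1/2}\|_2^2\le\Tr\zeta^\perp\lesssim\mu_j$.

For the second, let $(y_s')$ stand for either $(y_s)$ or $(\zeta y_s\zeta)$. In both cases $\sum_sy_s'\le1$ and $\sum_s\Tr y_s'\le\nu$. Let $q\geq2$, so that $2<2q'\le4$. By \eqref{eq:elem}, Proposition~\ref{prop:HL}(ii) and \eqref{eq:Hbounds},
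\[
\sum_s\la y_s',Y_s^2\ra\le\Big\la\sum_sP_{0,s}y_s',H_j^2\Big\ra
\lesssim q^2\nu^{1/q}\|H_j\|_{2q'}^2\lesssim q^2\mu_j\Big(\frac\nu{\mu_j}\Big)^{1/q}.
\]
We choose $q=2+\log^+(\nu/\mu_j)$ and apply Cauchy--Schwarz in $s$. This takes the square root of the factor $q^2$, and gives
\begin{equation}\label{eq:off}
\sum_s|\la y_s,Y_s-\zeta Y_s\zeta\ra|\lesssim\mu_j\Big(1+\log^+\frac\nu{\mu_j}\Big).
\end{equation}

\subsubsection*{Summing over the cones}
Let $F=\sum_sP_{0,s}y_s$, which does not depend on $j$. By \eqref{eq:switch} and \eqref{eq:off},
\[
\sum_s\la y_s,X_{j,s}\ra\le2\kappa_1\la F,H_j\ra+O\Big(\mu_j\Big(\Lambda+\log^+\frac\nu{\mu_j}\Big)\Big).
\]
We sum over $j$, keeping the signs of the terms $\la F,H_j\ra$. By Proposition~\ref{prop:HL}(ii) and \eqref{eq:Hbounds},
\[
\Big|\Big\la F,\sum_jH_j\Big\ra\Big|\lesssim\nu^{1/2}\mu^{1/2}\le\nu+\mu .
\]
This proves the lemma.
\end{proof}

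\section{Sharp bounds for directional ergodic averages}\label{sec:max}

We return to an action $\alpha$ on $(\M,\tau)$, and set
\[
A^\alpha_{v,r}a=\fint_{|t|\le r}\alpha_{(t,v\cdot t)}(a)\dd t,\qquad
M^\alpha_ha=\fint_{-h}^h\alpha_{(0,t)}(a)\dd t .
\]
These maps are positive, trace preserving and symmetric.

\subsection{Transference}
Theorem~\ref{thm:emb}, and Proposition~\ref{prop:HL}(ii) for $q=2$, remain true for families in $\M$ and the averages $A^\alpha_{v,r}$, $M^\alpha_h$. This is Calder\'on's transference argument. Given finitely many positive $g_i\in L_1(\M)\cap\M$, let
\[
\tilde g_i(z)=\ind_{\{|z|\le\varrho\}}\,\alpha_z(g_i).
\]
If $\sum_ig_i\le1$ then $\sum_i\tilde g_i\le1$. If the measures defining the averages $A_i$ are supported in the ball of radius $\varrho_0$, then
\[
\sum_iA_i\tilde g_i(z)=\alpha_z\Big(\sum_iA^\alpha_ig_i\Big),\qquad|z|\le\varrho-\varrho_0 .
\]
Apply the relevant inequality to $(\tilde g_i)$, square it if necessary, divide by the volume of the ball of radius $\varrho$, and let $\varrho\to\infty$.

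\subsection{Proof of Theorem \ref{thm:main}}
Split $\Sigma$ into $n$ classes according to the largest coordinate of the normal. It suffices to treat each class, since we can add the majorants and intersect the projections. After permuting coordinates, each $\sigma$ is then a graph $\{(t,v\cdot t)\}$ with $|v|\le\sqrt d$, and $v$ belongs to a set $V$ of $N$ slopes.

A plate $R$ along $\sigma$ with dimensions $r,h$ is contained in the set
\[
\{(t,v\cdot t+u):|t|\le r',\ |u|\le\sqrt n\,h\},\qquad r'\in\D\cap[2r,4r),
\]
which has comparable measure. Hence $\mathsf A_Ra\lesssim A^\alpha_{v,r'}M^\alpha_{\sqrt nh}a$ for $a\geq0$.

Let $a\in L_2(\M)$ be positive. By transference and Proposition~\ref{prop:JX}(i), the elements $M^\alpha_ha$ with $h\in\D$ have a common majorant of norm $\lesssim\|a\|_2$. Doubling it and adding $a$, we obtain $\tilde a$ with $M_h^\alpha a\le\tilde a$ for all $h\geq0$ and $\|\tilde a\|_2\lesssim\|a\|_2$. Thus $\mathsf A_Ra\lesssim A^\alpha_{v,r'}\tilde a$. For $p=2$ it is therefore enough to consider the countable family
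\[
a_i=A^\alpha_{v,r}a,\qquad i=(v,r)\in V\times\D .
\]
The case $p=2$ of (ii) now follows from Theorem~\ref{thm:emb}(ii), transference and Proposition~\ref{prop:JX}(i).

\subsubsection*{The weak type estimate}
We use a variational argument in the manner of Yeadon \cite{Yea}. Let $K\lesssim\log N$ be the constant in Theorem~\ref{thm:emb}(i), and put $\m_0=K\lambda^{-2}\|a\|_2^2$. Fix a finite set $I$ of indices. On Carleson families $g=(g_i)_{i\in I}$ in $\M$, consider the functional
\[
\Phi(g)=\sum_{i\in I}\tau(g_ia_i)-\lambda\,\mass(g)\le\|a\|_2\sqrt{K\,\mass(g)}-\lambda\,\mass(g).
\]
It vanishes at $g=0$ and is negative when $\mass(g)>\m_0$. The Carleson families of mass at most $\m_0$ form a closed, bounded, convex subset of $L_2(\M)^I$. On this set $\Phi$ is weakly upper semicontinuous, because $\tau$ is weakly lower semicontinuous on the positive cone. So $\Phi$ attains its maximum over all Carleson families at some $g$ of mass at most $\m_0$.

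Let $e_I=\ind_{[0,1/2]}(\sum_ig_i)$, so that $\tau(e_I^\perp)\le2\m_0$. If $\pi\le e_I$ is a projection of finite trace, then adding $\pi/2$ to any one $g_i$ produces another Carleson family. By maximality, $\tau(\pi a_i)\le\lambda\tau(\pi)$. As $\pi$ is arbitrary, $e_Ia_ie_I\le\lambda$ for all $i\in I$.

Let $I$ increase to $V\times\D$, and let $\gamma$ be a weak$^*$ cluster point of the projections $e_I$. Then $0\le\gamma\le1$ and $\tau(1-\gamma)\le2\m_0$. For each bounded spectral truncation $a_i'$ of $a_i$, the inequality $\|(a_i')^{1/2}e_I\|_\infty\le\lambda^{1/2}$ passes to the limit and gives $\|(a_i')^{1/2}\gamma\|_\infty\le\lambda^{1/2}$. The projection $e=\ind_{[1/2,1]}(\gamma)$ is the product of $\gamma$ and an element of norm at most two. Hence $ea_ie\le4\lambda$ for all $i$, while $\tau(e^\perp)\le2\tau(1-\gamma)\le4\m_0$. After rescaling $\lambda$, this is (i).

\subsubsection*{The case $p>2$}
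By positivity it suffices to consider the countably many plates with $r\in\D$ and $h\in\D\cup\{0\}$. Part (i) and Proposition~\ref{prop:JX}(ii), with $p_0=2$ and $\kappa\lesssim\sqrt{\log N}$, give a majorant of norm $\lesssim_p(\log N)^{1/p}\|a\|_p$. Sharpness is shown in \S\ref{ss:sharp}.\qed

\subsection{Proof of the corollaries}
For Corollary~\ref{cor:kakeya}, let $\Sigma$ consist of the $O(\delta^{-d})$ hyperplanes whose normals form a $\delta$-net of the sphere. Every plate with dimensions $r,\delta r$ is contained in a plate along an element of $\Sigma$ with dimensions $2r,3\delta r$. The claim follows from Theorem~\ref{thm:main} and positivity.

Corollary~\ref{cor:square} is trivial for $p=2$. Let $2<p<4$ and $q=(p/2)'>2$, and take a positive $w$ with $\|w\|_q=1$. Theorem~\ref{thm:main} provides a majorant $b$ of the elements $\mathsf A_Rw$ with $\|b\|_q\lesssim_p(\log N)^{1-2/p}$. By the last inequality in \eqref{eq:elem},
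\[
\tau\Big(w\sum_i|\mathsf A_{R_i}a_i|^2\Big)\le\sum_i\tau\big((\mathsf A_{R_i}w)|a_i|^2\big)\le\|b\|_q\Big\|\sum_i|a_i|^2\Big\|_{p/2}.
\]
Take the supremum over $w$ and then square roots. The range $\frac43<p<2$ follows by the duality of column spaces, since the averages are self-adjoint.\qed

\section{Lower bounds and concluding remarks}\label{sec:low}

\subsection{Sharpness of the estimates}\label{ss:sharp}
For translations acting on $L_\infty(\R^n)$, the statements of Theorem~\ref{thm:main} are the usual scalar maximal inequalities. The classical examples therefore apply; see \cite[\S2]{DPs}.

Let $n=2$ and take $N$ equally spaced directions. The function $f(z)=|z|^{-1}\ind_{\{1\le|z|\le N\}}$ has $\|f\|_2\simeq\sqrt{\log N}$, and its maximal function is $\gtrsim|z|^{-1}\log|z|$ for $1\ll|z|\le N$. This gives the lower bounds $\sqrt{\log N}$ for the weak type constant and $\log N$ for the strong $L_2$ constant.

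The Besicovitch construction gives $N$ rectangles $R_i$ of dimensions $1\times\frac1N$ whose union $E$ has measure $O(1/\log N)$, and whose translates $\widetilde R_i$ by two units along their long sides are pairwise disjoint. A suitable average of $\ind_{R_i}$ along the long side of $R_i$ is $\gtrsim1$ on $\widetilde R_i$. Testing on $\ind_E$ gives the lower bound $(\log N)^{1/p}$ in Theorem~\ref{thm:main}. For $p<2$, H\"older's inequality yields
\[
\Big\|\Big(\sum_i\ind_{R_i}\Big)^{\frac12}\Big\|_p\le|E|^{\frac1p-\frac12}.
\]
Together with duality, this shows that the exponent in Corollary~\ref{cor:square} is sharp.

For $n>2$, use the hyperplanes $\ell\times\R^{n-2}$, where $\ell$ runs over the same lines, and multiply each example by the indicator of a large ball of $\R^{n-2}$.

\subsection{Uniform and arbitrary sets of directions}
For equally spaced slopes in the plane, every pair satisfies the first alternative of Lemma~\ref{lem:comb}(i). The term $\mathrm{III}$ is then not needed, and the proof of Theorem~\ref{thm:emb} becomes very short. Lemma~\ref{lem:key} is needed for sets in which the distances from one slope to the others occupy many more than $\log N$ dyadic scales.

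In that lemma it is essential that only the first power of the logarithm appears, since the telescoping in Lemma~\ref{lem:comb}(iii) does not control its square. The quadratic growth of the noncommutative Doob constant enters only through \eqref{eq:off}, where it is under a square root.

\subsection{Exponents below two}
For $1<p<2$ the norms grow like a power of $N$ already for scalar functions. We have not determined their exact order in the operator-valued setting.

\begin{thebibliography}{99}

\bibitem{ADHPR} N. Accomazzo, F. Di Plinio, P. Hagelstein, I. Parissis and L. Roncal, \emph{Directional square functions}, Anal. PDE \textbf{16} (2023); arXiv:2004.06509.

\bibitem{ASV} A. Alfonseca, F. Soria and A. Vargas, \emph{An almost-orthogonality principle in $L^2$ for directional maximal functions}, Contemp. Math. \textbf{320} (2003), 1--7.

\bibitem{Bat} M. Bateman, \emph{Maximal averages along a planar vector field depending on one variable}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4063--4079.

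\bibitem{Bou} J. Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. \textbf{77} (1992), 165--185.

\bibitem{CCP} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on--Zygmund theory}, J. Math. Pures Appl. \textbf{163} (2022), 450--472.

\bibitem{Cor} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{Cuc} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{DP} F. Di Plinio and I. Parissis, \emph{Maximal subspace averages}, Adv. Math. \textbf{410} (2022); arXiv:2107.02109.

\bibitem{DPs} F. Di Plinio and I. Parissis, \emph{Maximal directional singular integrals}, arXiv:2610.02483.

\bibitem{GPP} A. M. Gonz\'alez P\'erez, J. Parcet and J. P\'erez Garc\'ia, \emph{Maximal weak Orlicz types and the strong maximal on von Neumann algebras}, arXiv:2404.12061.

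\bibitem{HLW} G. Hong, X. Lai and L. Wang, \emph{Noncommutative Bourgain's circular maximal theorem and a local smoothing estimate on the generalized Moyal planes}, arXiv:2501.08832.

\bibitem{HLX} G. Hong, X. Lai and B. Xu, \emph{Maximal singular integral operators acting on noncommutative $L_p$-spaces}, Math. Ann. \textbf{386} (2023); arXiv:2009.03827.

\bibitem{HLiW} G. Hong, B. Liao and S. Wang, \emph{Noncommutative maximal ergodic inequalities associated with doubling conditions}, Duke Math. J. \textbf{170} (2021), 205--246.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.

\bibitem{Jun} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem{JXb} M. Junge and Q. Xu, \emph{On the best constants in some non-commutative martingale inequalities}, Bull. London Math. Soc. \textbf{37} (2005), 243--253.

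\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{Katz} N. H. Katz, \emph{Maximal operators over arbitrary sets of directions}, Duke Math. J. \textbf{97} (1999), 67--79.

\bibitem{Lai} X. Lai, \emph{Sharp estimates of noncommutative Bochner--Riesz means on two-dimensional quantum tori}, Comm. Math. Phys. \textbf{390} (2022); arXiv:2103.05813.

\bibitem{LL} X. Lai and S. Liu, \emph{Noncommutative maximal averages over submanifolds and variable hypersurfaces}, arXiv:2609.34906.

\bibitem{Mei} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. \textbf{188} (2007), no. 881.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

\bibitem{Par} J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory}, J. Funct. Anal. \textbf{256} (2009), 509--593.

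\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{Str} J.-O. Str\"omberg, \emph{Maximal functions associated to rectangles with uniformly distributed directions}, Ann. of Math. (2) \textbf{107} (1978), 399--402.

\bibitem{Yea} F. J. Yeadon, \emph{Ergodic theorems for semifinite von Neumann algebras. I}, J. London Math. Soc. (2) \textbf{16} (1977), 326--332.

\end{thebibliography}

\end{document}
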